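\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\crn}{\nonumber\\}
\newcommand{\al}{\alpha}

\begin{document}

\title{Inflation along a squark--sneutrino valley in the\\
supersymmetric economical 3-3-1 model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
With a minimal K\"ahler potential and negligible soft terms, the standard trajectory of $F$-term hybrid inflation gives a spectral index $n>1-1/N_Q\simeq0.98$, which the data disfavor. We show that the supersymmetric economical 3-3-1 model of Huong and Long has a second, lower trajectory, which requires no new field or coupling. Along it an exotic squark and a right-handed sneutrino have expectation values. The potential is monotonic and has a tree-level slope, $V\simeq V_0[1-\al^2m_P^2/(16y^2\sigma^2)+\sigma^4/(8m_P^4)]$, where $\al$ is the inflaton coupling and $y$ is an exotic quark Yukawa coupling. We solve for the valley in closed form and give conditions for its tree-level stability against all scalars of the model. The spectral index is $n\simeq1-3/(2N_Q)+21\al/y$ for $N_Q\simeq49$ e-foldings. Couplings $\al\simeq(4-9)\times10^{-5}$ and $y=0.3-0.6$ give $n=0.971-0.975$ and a 3-3-1 scale $M_X\simeq(0.7-1)\times10^{17}$ GeV. The CMB and DESI data give $n=0.9728\pm0.0029$. The breaking of the 3-3-1 symmetry produces no topological strings, so the string bound on $M_X$ used earlier does not apply.
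\end{abstract}

\maketitle

\section{Introduction}

Measurements of the cosmic microwave background (CMB) are now precise enough to test particle physics models of inflation. The Planck, ACT, SPT and BICEP/Keck data give a tensor-to-scalar ratio $r<0.034$ and the spectral index \cite{data}
\be
n=0.9682\pm0.0032\ \ \textrm{(CMB)},\qquad
n=0.9728\pm0.0029\ \ \textrm{(CMB and DESI)}.
\label{data}
\ee

Among supersymmetric models, $F$-term hybrid inflation \cite{hybrid} is the simplest one that ties inflation to the breaking of a gauge symmetry. Its superpotential is renormalizable, and with a minimal K\"ahler potential it has no $\eta$ problem \cite{hybrid,sugra}. Its slope is radiative, however, and gives $n\gtrsim0.98$. Both values in (\ref{data}) disfavor this by more than two standard deviations (see also \cite{rv}).

The known remedies each use a further ingredient. A soft term linear in the inflaton can cancel part of the radiative slope, if the gravitino mass and the inflaton phase are suitably chosen \cite{soft}. A quartic term in the K\"ahler potential can do the same \cite{bks}. Smooth hybrid inflation \cite{smooth} gives $n\simeq0.97$ from a nonrenormalizable superpotential. Its renormalizable version \cite{newsmooth} needs additional Higgs fields, and was reconciled with the data in supergravity through a nonminimal K\"ahler potential. One can also supply part of the e-foldings by a second stage of inflation \cite{twostage}.

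The models based on $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ (3-3-1) relate the number of generations to the number of colors \cite{331}. Huong and Long \cite{HL} added hybrid inflation to the supersymmetric economical version \cite{susyeco}. They worked on the standard trajectory and, after imposing a cosmic string bound, quoted $n\simeq0.96$ and $M_X\sim3.5\times10^{14}$ GeV. We shall see that this trajectory cannot give such a value of $n$ with enough e-foldings. Recent work on inflation in a supersymmetric 3-3-1 model uses a Higgs inflaton with a nonminimal K\"ahler potential \cite{su6}.

The purpose of this paper is to show that the model of Ref.~\cite{HL} can fit (\ref{data}) with none of the above remedies. The triplet that breaks the 3-3-1 symmetry must couple to the exotic quarks in order to make them massive. This coupling opens a valley which lies below the standard trajectory and has a classical slope.

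The resulting potential has the form $V_0(1-C/\sigma^2)$. This form and its prediction $n=1-3/(2N_Q)$ are those of Stewart's mutated hybrid inflation \cite{stewart}. The idea of generating a slope by displacing the waterfall field is due to Refs.~\cite{stewart,smooth}. Stewart's supersymmetric realization uses four dedicated fields, and its inflaton would have a mass of order the Hubble rate $H$ for a minimal K\"ahler potential. It is also well known that inflation gives masses to flat directions and can displace them \cite{flat}. What is new here, to our knowledge, is that the minimal hybrid superpotential and an ordinary Yukawa coupling already produce this potential in minimal supergravity.

The plan is as follows. Section~\ref{content} gives the particle content, and Section~\ref{model} gives the potential and the bound on the standard trajectory. The new valley is derived in Section~\ref{valley} and compared with the data in Section~\ref{cmb}. Section~\ref{stab} treats its stability and the corrections to it. We conclude in Section~\ref{concl}. We set $m_P=2.435\times10^{18}$ GeV equal to one.

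\section{Particle content and symmetry breaking}
\label{content}

The matter superfields are \cite{susyeco,HL}
\bea
&&L_a=(\nu_a,l_a,\nu^c_a)\sim({\bf1},{\bf3},-1/3),\qquad l^c_a\sim({\bf1},{\bf1},1),\crn
&&Q_1=(u_1,d_1,U)\sim({\bf3},{\bf3},1/3),\qquad u^c_i,\ U^c\sim({\bf3^*},{\bf1},-2/3),\crn
&&Q_\beta=(d_\beta,-u_\beta,D_\beta)\sim({\bf3},{\bf3^*},0),\qquad d^c_i,\ D^c_\beta\sim({\bf3^*},{\bf1},1/3),
\eea
with $a,i=1,2,3$ and $\beta=2,3$. Here $U$ and $D_\beta$ are the exotic quarks. The Higgs superfields are $\chi\sim({\bf1},{\bf3},-1/3)$ and $\rho\sim({\bf1},{\bf3},2/3)$, together with $\chi'$ and $\rho'$ in the conjugate representations. The inflaton $S$ is a gauge singlet. A scalar is denoted by the same letter as its superfield. The subscripts $\perp$ and $3$ label the $SU(2)_L$ doublet and singlet parts of a triplet. It will matter that $\nu^c_a$ and $\chi_3$ have the same gauge charges.

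The vacuum $\chi_3=\chi'_3=M_X$ breaks $SU(3)_L\otimes U(1)_X$ to $SU(2)_L\otimes U(1)_Y$. Its gauge orbit is
\be
\{\chi=\chi'^*\in\mathbb C^3:\ |\chi|=M_X\},
\ee
a five-sphere. The homotopy groups $\pi_0$, $\pi_1$ and $\pi_2$ of this space are trivial, so there are no topological walls, strings or monopoles. The string bound $M_X<1.2\times10^{15}$ GeV imposed in \cite{HL} therefore does not apply.

\section{The model}
\label{model}

\subsection{Superpotential and supergravity potential}

We take the superpotential of Ref.~\cite{HL} and keep the Yukawa couplings that conserve the lepton charge $\mathcal L$ of Ref.~\cite{changlong}. This charge forbids mixing between ordinary and exotic quarks. After diagonalizing the exotic couplings,
\bea
W&=&\al S(\chi\chi'-M_X^2)-\sum_\beta y_\beta Q_\beta\chi D^c_\beta-y_UQ_1\chi'U^c\crn
&&+\,h^u_{\beta i}Q_\beta\rho u^c_i+h^d_iQ_1\rho'd^c_i+h^e_{ab}L_a\rho'l^c_b+h^\nu_{ab}\,\epsilon L_aL_b\rho ,
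\label{W}
\eea
where $\al$, $M_X$, $y_\beta$ and $y_U$ are positive. We label the antitriplets so that $y\equiv y_2<y_3$, and write $D\equiv D_2$ and $D^c\equiv D^c_2$. The TeV-scale term $\mu_\rho\rho\rho'$ and the soft terms are neglected. The $R$ symmetry lets us take $S>0$, and $\sigma=\sqrt2S$ is the canonical inflaton.

The K\"ahler potential is minimal, $K=S^2+K'$, where $K'=\sum|\phi_i|^2$ runs over all other fields. Let $V_0=\al^2M_X^4$, and write $W=W_3-\al M_X^2S$ with $W_3$ cubic. Since $\sum\phi_iW_i=3W_3-\al M_X^2S$, the supergravity potential is exactly
\be
V=e^K\Big[\sum_i|W_i|^2-V_0S^2-2\al M_X^2S\,{\rm Re}\,W_3+3|W_3|^2+K|W|^2\Big]+V_D .
\label{exact}
\ee
For small fields and $|W_S|^2\simeq V_0$ it becomes
\be
V=\sum_i|W_i|^2+V_D+V_0K'+\tfrac12V_0S^4 .
\label{lead}
\ee
Thus every scalar except $S$ receives the squared mass $V_0=3H^2$. We check the omitted terms in Section~\ref{valley}.

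\subsection{The standard hybrid trajectory}

On the standard trajectory only $S$ is nonzero, and $x=S/M_X>1$. We recall why it gives too large a value of $n$. The tree potential $V_0\sum_k(k-1)^2S^{2k}/k!$ is increasing and convex. The one-loop potential of $\chi$ and $\chi'$ \cite{hybrid} has the slope
\bea
\frac{dV_1}{d\sigma}&=&\frac{\gamma V_0}{\sigma}\,x^2\left[(x^2+1)\ln(1+x^{-2})+(x^2-1)\ln(1-x^{-2})\right]\crn
&=&\frac{\gamma V_0}{\sigma}\sum_{k\ge0}\frac{x^{-4k}}{(k+1)(2k+1)},\qquad\gamma=\frac{3\al^2}{8\pi^2}.
\eea
Because $4k+1\le(k+1)(2k+1)$, we have $V'\ge\gamma V_0/\sigma$ and $-V''\le\gamma V_0/[\sigma^2(1-x^{-4})]$.

With $V\simeq V_0$, the number of e-foldings before $x=1$ obeys $N_Q\le\sigma^2(1-x^{-2})/(2\gamma)$. Hence $\eta=V''/V$ satisfies $-2\eta N_Q\le1/(1+x^{-2})<1$. The parameter $\epsilon=(V'/V)^2/2$ is negligible, so
\be
n\simeq1+2\eta>1-\frac1{N_Q}.
\label{nogo}
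\ee
In particular, $n\simeq0.96$ cannot be reached on this trajectory with $N_Q\ge45$.

\section{Effective potential along the squark--sneutrino valley}
\label{valley}

Consider the real configuration
\be
\chi_3=a,\qquad\chi'_3=v,\qquad D=D^c=q\ \ \textrm{(first color)},\qquad\nu^c=\nu ,
\label{ansatz}
\ee
where $\nu^c$ is any one flavor combination. All other charged fields vanish. No term of $W$ is linear in these other fields, so it is consistent to set them to zero.

The color $D$-terms cancel between $D$ and $D^c$. The remaining $D$-terms are proportional to $a^2+\nu^2-v^2-q^2$. They vanish for
\be
\nu^2=v^2+q^2-a^2,\qquad\textrm{and then}\qquad K'=2v^2+3q^2 .
\label{dflat}
\ee
No $F$-term depends on $\nu$. The sneutrino therefore removes the usual constraint $|\chi|=|\chi'|$, at the cost of its supergravity mass only.

The $F$-terms of $S$, $\chi'$, $\chi$, $D$ and $D^c$ give
\bea
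\sum_i|W_i|^2&=&\al^2(M_X^2-av)^2+\al^2S^2a^2+(\al Sv-yq^2)^2+2y^2a^2q^2\crn
&=&\al^2(M_X^2-av)^2+\al^2S^2a^2+2\al ySa^2v-y^2a^4\crn
&&+\,(yq^2+ya^2-\al Sv)^2 .
\label{VF}
\eea
The last square vanishes for
\be
yq^2=\al Sv-ya^2 .
\label{q}
\ee
The squarks then cancel the mass term $\al^2S^2v^2$, which holds $\chi'$ at the origin on the standard trajectory. This is the origin of the valley.

We now rescale the fields:
\be
a=\frac{\al M_X^2}{2yS}\,z,\qquad v=\frac{\al}{8yS}\,t,\qquad\xi=\frac{2M_X^2}{\sigma}.
\label{scale}
\ee
We shall find that $z$ and $t$ are of order one. The terms $\al^2S^2a^2$, $\al^2a^2v^2$ and $3V_0q^2$ are then smaller than $2\al ySa^2v$ by factors of order $S^2$ or $v^2$. The same holds for the terms of (\ref{exact}) omitted from (\ref{lead}), since $W_3=ya^3$ by (\ref{q}). In the examples below $S^2<10^{-3}$ and $v^2<10^{-4}$ during the last $N_Q$ e-foldings. Dropping these terms, we obtain
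\bea
\frac V{V_0}&=&1+\frac{\sigma^4}8+\frac{\al^2}{16y^2\sigma^2}\left[t^2-4zt+2z^2t-\xi^2z^4\right]\crn
&=&1+\frac{\sigma^4}8+\frac{\al^2}{16y^2\sigma^2}\left[(t-2z+z^2)^2+P(z)\right],
\label{Vzt}
\eea
where $P(z)=-z^2(2-z)^2-\xi^2z^4$.

The derivative is $P'(z)=-4z[(1+\xi^2)z^2-3z+2]$. For $\xi^2<1/8$ there is therefore a minimum at
\be
z=\frac4{3+\sqrt{1-8\xi^2}},\qquad t=z(2-z),\qquad P''=4z\sqrt{1-8\xi^2}>0 .
\label{sol}
\ee
The variable $z$ rises from $1$ at small $\xi$ to $4/3$ at $\sigma^2=32M_X^4$, where the valley ends. Using $\xi^2z^2=(z-1)(2-z)$ in (\ref{q}), we find
\be
q^2=\frac{\al^2}{8y^2}(2-z),\qquad\frac{a^2}{q^2}=z-1\le\frac13 .
\label{aq}
\ee
Thus $q^2$ and $\nu^2$ are positive, as required.

Since $V$ is stationary in $a$ and $v$, its slope comes only from the explicit dependence of $2\al ySa^2v+V_0S^4/2$ on $S$:
\be
\frac{V'}{V_0}=\frac{\al^2}{8y^2\sigma^3}\,z^3(2-z)+\frac{\sigma^3}2>0 .
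\label{slope}
\ee
The potential is monotonic. For small $\xi$ we have $z=1+\xi^2+O(\xi^4)$, and
\be
V=V_0\left[1-\frac{\al^2}{16y^2\sigma^2}\left(1+\xi^2+O(\xi^4)\right)+\frac{\sigma^4}8\right].
\label{Veff}
\ee
The valley lies below the standard trajectory, and it continues to exist for $S<M_X$.

For $S>M_X$, the standard trajectory is protected in this direction only by a narrow barrier. Minimizing (\ref{VF}) over $a$ and $v$ at small fixed $q$ gives the energy difference
\be
\delta V=3V_0q^2-\frac{y^2q^4}{x^4-1}+\dots
\ee
Its maximum is at $q=(3H/y)\sqrt{(x^4-1)/2}$, which is of order $H/y$ for $x$ of order one.

Finally, we consider the exit from the valley. Minimize (\ref{VF}) over $q$. When (\ref{q}) has no solution the minimum is at $q=0$, and $2\al ySa^2v-y^2a^4$ is replaced by $\al^2S^2v^2$. In both cases the result increases strictly with $S$ for $av>0$. Its only minima in this region are therefore at
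\be
S=q=0,\qquad av=M_X^2 .
\ee
These are supersymmetric vacua with the Standard Model group unbroken, so color is restored. Among them $K'=2v^2$ and $v\ge M_X$, by (\ref{dflat}). Positive universal scalar masses select $a=v=M_X$ and $\nu=0$, which is the vacuum of Section~\ref{content}.

\section{Contribution of the valley to the CMB anisotropy}
\label{cmb}

We first check that the motion is effectively that of a single field. The modes $a$ and $q$ are much heavier than $H$, but $v$ is not. Since $\nu\simeq v$, its canonical field is $\psi=2v$. For $\xi\to0$, Eq.~(\ref{Vzt}) at $z=1$ reads
\be
\frac V{V_0}=1+\frac{\psi^2}2-\frac{c\,\psi}\sigma+\frac{\sigma^4}8,\qquad c=\frac{\al}{2\sqrt2\,y}.
\ee
The squared mass of $\psi$ is $3H^2>9H^2/4$. Deviations from $\psi=c/\sigma$ thus decay by a factor $e^{-3/2}$ per e-folding.

Define
\be
N_0=\frac{2y^2\sigma^4}{\al^2},\qquad s=\frac{4y^2\sigma^6}{\al^2}=2N_0\sigma^2 .
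\label{N0}
\ee
At lowest order, $N_0$ is the number of remaining e-foldings and $s$ is the ratio of the second term of (\ref{slope}) to the first. The correction to the kinetic term is $(d\psi/d\sigma)^2=1/(4N_0)$. The relative change of $\psi$ per e-folding is also $1/(4N_0)$, and the trajectory turns by an angle $1/(4N_0^{3/2})$ per e-folding. Two-field effects are therefore of higher order in slow roll.

To first order in $\xi^2$, Eq.~(\ref{slope}) gives
\be
\frac{V'}V=\frac\sigma{4N_0}\left(1+s+2\xi^2\right),\qquad
\eta=-\frac3{4N_0}\left(1-s+\frac{10}3\xi^2\right).
\label{sr}
\ee
From now on $\sigma$, $N_0$, $s$ and $\xi$ denote the values at horizon exit.

Slow roll ends either at $\eta=-1$ or at the end of the valley. The function $2y^2\sigma^4/\al^2$ is about $3/4$ at the first point and equals $64\xi^4N_0$ at the second. We restrict ourselves to $\xi\lesssim0.14$, so that the endpoint changes $N_Q$ by about one at most. Integrating $V/V'$ with $s\propto\sigma^6$ and $\xi^2\propto\sigma^{-2}$, we get
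\be
N_0=N_Q\left(1+\frac25s+4\xi^2\right).
\label{NQ}
\ee
As $\epsilon\sim10^{-8}$, the spectral index is
\be
n=1-\frac3{2N_Q}\left(1-\frac75s-\frac23\xi^2\right)
\simeq1-\frac3{2N_Q}+\frac{21}5\sqrt{\frac{N_Q}2}\;\frac\al y+\frac{\xi^2}{N_Q}.
\label{ns}
\ee
This is our main result. The omitted terms are of order $s^2/N_Q$ and $\ln N_Q/N_Q^2$, and amount to about $10^{-3}$. At leading order the running is $dn/d\ln k=-3/(2N_Q^2)\simeq-6\times10^{-4}$.

The scalar amplitude $A_s=V^3/(12\pi^2V'^2)=2.1\times10^{-9}$ \cite{planck} fixes $M_X$. Using (\ref{scale}), (\ref{N0}) and (\ref{sr}),
\be
\xi=\frac{\pi\sqrt{6A_sN_0}}{ys}\,(1+s+2\xi^2),\quad
\sigma^2=\frac s{2N_0},\quad
\al=y\sigma^2\sqrt{\frac2{N_0}},\quad
M_X^2=\frac{\xi\sigma}2 .
\label{norm}
\ee
For the pivot scale $0.05\ {\rm Mpc}^{-1}$, with matter domination until reheating at temperature $T_R$, the usual matching of scales gives
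\be
N_Q\simeq49.0+\frac23\ln\frac{V_0^{1/4}}{10^{15}\ {\rm GeV}}+\frac13\ln\frac{T_R}{10^9\ {\rm GeV}} .
\ee
Here $V_0^{1/4}\simeq(5-8)\times10^{14}$ GeV. We take $N_Q=49$, which corresponds to $T_R$ of a few times $10^9$ GeV. Changing $T_R$ by a factor of ten changes $n$ by $5\times10^{-4}$.

For given $y$ and $s$, Eqs.~(\ref{NQ})--(\ref{norm}) determine all other quantities, including $r=8(V'/V)^2$. Table~\ref{tab} lists four examples. In each of them $S<M_X$ at horizon exit, so the observable inflation takes place where the standard trajectory is already unstable.

\begin{table}[h]
\caption{Solutions of Eqs.~(\ref{NQ})--(\ref{norm}) for $N_Q=49$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$y$&$s$&$\xi$&$\sigma/m_P$&$\al$&$M_X$ (GeV)&$n$&$r$\\
\hline
0.6&0.04&0.113&0.020&$4.5\times10^{-5}$&$8.1\times10^{16}$&0.971&$0.8\times10^{-7}$\\
0.6&0.08&0.057&0.028&$9.3\times10^{-5}$&$6.9\times10^{16}$&0.973&$1.8\times10^{-7}$\\
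0.3&0.08&0.119&0.027&$4.4\times10^{-5}$&$9.8\times10^{16}$&0.973&$1.6\times10^{-7}$\\
0.3&0.14&0.070&0.036&$7.8\times10^{-5}$&$8.7\times10^{16}$&0.975&$3.2\times10^{-7}$\\
\hline
\end{tabular}
\end{center}
\end{table}

All four rows lie within one standard deviation of the CMB and DESI value in (\ref{data}). The first row is also about one standard deviation from the CMB value alone. For the same $N_Q$, the bound (\ref{nogo}) lies $2.3$ and $3.6$ standard deviations above these two values.

The fit does not rest on a cancellation between slopes, since both terms of (\ref{slope}) are positive. The two-standard-deviation limit $n<0.9786$ bounds $\al/y$ from above. Our restriction on $\xi\simeq\pi\sqrt{3A_s}/(N_Q\al)$ bounds $\al$ from below. Together they give
\be
4\times10^{-5}\lesssim\al\lesssim4\times10^{-4}\,y .
\label{window}
\ee

\section{Stability with the minimal K\"ahler potential}
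\label{stab}

We now expand (\ref{lead}) to second order in all scalars at fixed $S$. We use the unitary gauge in which $\chi'_\perp$ and the last two color components of $D$ vanish. It is convenient to define
\be
f=ya,\qquad p=yq,\qquad h=\Big(\sum_i|h^u_{2i}|^2\Big)^{1/2}.
\ee
Equations (\ref{scale}) and (\ref{aq}) give $f^2=z^2V_0/(4S^2)\gg V_0$ and $p\ge\sqrt3f$.

The quadratic part of $V_D$ has two pieces. The first is a sum of squares and can only help stability. The second is proportional to the background $D$-terms, which we find below to be of order $V_0$. It therefore matters only for light fields.

\subsection{Fields with large masses}

Consider first the fields in (\ref{ansatz}). The curvature is positive in $q$ by (\ref{VF}), and in $a$ and $v$ by (\ref{sol}). An asymmetry between the two squarks costs $f^2(|D|-|D^c|)^2$, and the $D$-terms fix $\nu$. The phases $\varphi_1=\arg(\chi_3\chi'_3)$ and $\varphi_2=\arg(DD^c/S\chi'_3)$ enter through
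\be
-2\al^2M_X^2av\cos\varphi_1-2\al ySvq^2\cos\varphi_2 ,
\ee
and are stable at zero. The other phases correspond to symmetries.

The background has $W_{\chi_3}=ya^2$, $W_{\chi'_3}=\al Sa$ and $W_D=W_{D^c}=-fq$. The remaining heavy fields split into five blocks.
\begin{enumerate}
\item The doublet $\chi_\perp$ and the first color of $Q_{2\perp}$ have the potential
\be
(\al^2S^2+p^2)|\chi_\perp|^2+p^2|Q_{2\perp}|^2+2fp\,{\rm Re}(Q_{2\perp}\chi_\perp).
\ee
Its eigenvalues are at least $p(p-f)>f^2$.
\item The last two colors of $D^c$ have squared mass $f^2$.
\item The pair $D_3$, $D_3^c$ has squared masses $y_3(y_3\pm y)a^2$.
\item The pair $U$, $U^c$ has squared masses $y_U^2v^2\pm y_U\al Sa$. They are positive for $y_U>54yS^2M_X^2$, because $z/t^2\le27/16$.
\item The field $\rho_3$ pairs with the first color of $\sum_ih^u_{2i}u^c_i/h$. The squared masses are $hq(hq\pm f)$.
\end{enumerate}
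Since $f/q\le y/\sqrt3$, all five blocks are stable down to the end of the valley if
\be
y<y_3,\qquad y<\sqrt3\,h,\qquad y_U\gtrsim10^{-3}.
\label{cond1}
\ee
The first two inequalities must hold with a relative margin large compared with $S^2$. The third also makes block 4 much heavier than $H$. If $Q_2$ contains the top quark, then $h\simeq0.5$ at this scale, and the second inequality allows $y$ up to about $0.85$.

\subsection{Fields with Hubble-scale masses}

The background $D$-terms add the mass matrix $\sum_Ag_A^2D^AT^A\equiv-V_0\mathcal Q$. The remaining scalars thus have squared masses $V_0(1-\mathcal Q)$. By the unbroken symmetry,
\be
\mathcal Q=c_1C+c_2T+c_3X ,
\ee
where $C={\rm diag}(1,-\frac12,-\frac12)$ acts on color triplets and $T={\rm diag}(-\frac12,-\frac12,1)$ acts on $SU(3)_L$ triplets. Let $g_s$, $g$ and $g_X$ be the three gauge couplings. Three conditions fix the coefficients.
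\begin{enumerate}
\item Stationarity in $\nu$ requires $\mathcal Q(\nu^c)=c_2-c_3/3=1$.
\item Stationarity in $|D|/|D^c|$ requires $V_0q^2[\mathcal Q(D)-\mathcal Q(D^c)]=f^2(|D|^2-|D^c|^2)$. By the definition of $c_1$, we have $|D|^2-|D^c|^2=-3V_0c_1/g_s^2$.
\item The generator $C+T+3X$ annihilates the background, so its $D$-term vanishes. This gives $c_1/g_s^2+c_2/g^2+c_3/g_X^2=0$.
\end{enumerate}
With $\omega=1+3f^2/(2g_s^2q^2)\ge1$, the solution is
\be
c_1=\frac b\omega,\quad c_2=b+\frac12,\quad c_3=3b-\frac32,\qquad
b=\frac12\,\frac{3/g_X^2-1/g^2}{3/g_X^2+1/g^2+1/(\omega g_s^2)} .
\ee
These $D$-terms change $V$ only at order $V_0^2/g^2$, which justifies (\ref{dflat}). For $b>0$ the charges obey the bounds in Table~\ref{charges}.

\begin{table}[h]
\caption{Upper bounds on $\mathcal Q$ for the light scalars other than $\nu^c_a$.}
\label{charges}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
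\hline
$L_\perp$&$l^c$&$\rho_\perp$&$\rho'_\perp$&$\rho'_3$&$Q_{1\perp}$&$Q_{\beta\perp}$&$u^c$&$d^c$\\
\hline
$\frac{1-6b}4$&$\frac{6b-3}2$&$\frac{6b-5}4$&$\frac{5-6b}4$&$\frac{1-6b}2$&$\frac{6b-3}4$&$\frac{6b+1}4$&$\frac{2-3b}2$&$\frac{3b-1}2$\\
\hline
\end{tabular}
\end{center}
\end{table}

Every entry is below one if $1/6<b<1/2$. The upper inequality always holds. In terms of the hypercharge coupling, $1/g_Y^2=1/g_X^2+1/(3g^2)$, the lower one holds if
\be
\frac1{g_Y^2}>\frac1{g^2}+\frac1{6g_s^2}.
\label{cond2}
\ee
One-loop running with TeV-scale superpartners, including $\rho_3$ and $\rho_3'$, gives $4\pi/g_Y^2\simeq39$, $4\pi/g^2\simeq26$ and $4\pi/g_s^2\simeq24$ at $10^{15}$ GeV. Condition (\ref{cond2}) is therefore met.

The sneutrino also gives supersymmetric masses $m$ to the pairs $(\rho'_3,l^c)$ and $(\rho_\perp,L_\perp)$. These add $m^2$ to both diagonal entries. By (\ref{exact}), the off-diagonal entry is only of order $mS\sqrt{V_0}$, so these pairs remain stable.

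The only physical massless directions are the phases associated with global symmetries and the flavor orientation of $\nu^c$. The potential (\ref{exact}) does not depend on them, so they generate no curvature perturbation during inflation. This establishes local stability at tree level under (\ref{cond1}) and (\ref{cond2}).

\subsection{Radiative and soft corrections}

The following are order-of-magnitude estimates. Let $\Delta=V_0\al^2/(16y^2\sigma^2)$ be the depth of the valley. There are three main sources of mass splitting in the one-loop potential:
\be
|W_D|^2+|W_{D^c}|^2\simeq2\Delta,\qquad V_0v^2\simeq\frac\Delta2,\qquad\al^2|W_S|^2\simeq16y^2\sigma^2\Delta .
\ee
The last one drives standard hybrid inflation. Here it is suppressed by $\sigma^2$ as well as by a loop factor. The first two are multiplied by $\lambda^2/(16\pi^2)$ and by logarithms, where $\lambda$ is a gauge or Yukawa coupling.

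Loops thus renormalize the coefficient $\al^2/y^2$ and shift the exponent of $\sigma^{-2}$ by an anomalous dimension $\delta$. A potential $V_0(1-C\sigma^{-k})$ gives $n=1-2(k+1)/[(k+2)N_Q]$. The shift in $n$ is therefore $-\delta/(8N_Q)$, which is below $3\times10^{-4}$ in magnitude for $|\delta|\le0.1$.

We have not computed the loop corrections to the Hubble-scale masses. They could displace some light scalars slightly. The stability of the five heavy blocks does not rely on these masses or on the $D$-terms.

The leading soft term is of order $m_{3/2}\al M_X^2\sigma$ \cite{soft}. Its slope relative to (\ref{slope}) is of order $m_{3/2}/(10^7\ {\rm GeV})$, which is negligible for $m_{3/2}\lesssim100$ TeV.

\section{Summary and conclusions}
\label{concl}

We have reexamined hybrid inflation in the supersymmetric economical 3-3-1 model, keeping its fields, its renormalizable superpotential and the minimal K\"ahler potential. Our results are:
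\begin{enumerate}
\item The exotic quark Yukawa coupling and the right-handed sneutrino open the valley (\ref{sol}). It lies below the standard trajectory and has a monotonic tree-level potential.
\item The valley is locally stable at tree level against all scalars of the model when (\ref{cond1}) and (\ref{cond2}) hold.
\item The spectral index (\ref{ns}) lies below the bound $1-1/N_Q$ of the standard trajectory. It agrees with the CMB and DESI data in the range (\ref{window}). No soft term, nonminimal K\"ahler term, nonrenormalizable operator or second stage of inflation is used.
\item The amplitude gives $M_X\sim10^{17}$ GeV and $r\sim10^{-7}$, and no topological defects form. A detection of primordial tensor modes would exclude the scenario, as would a value of $n$ well below $1-3/(2N_Q)$.
\end{enumerate}

We have assumed that the fields start in the basin of this valley. We do not claim that it is the lowest valley in the full field space. We have also treated $T_R$ as a free parameter, leaving reheating and baryogenesis for later study.

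The mechanism needs only a Yukawa coupling of one waterfall field to a light pair, and a light scalar that cancels the $D$-terms. Other models of $F$-term hybrid inflation contain both ingredients, and it would be worth checking whether they have stable valleys of the same kind.

\end{document}
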